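\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\End}{End}

\title{Multiplicities and balanced joints of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Tidor--Yu--Zhao theorem on joints of varieties in two ways. First, we lower the constant for joints counted with multiplicity whenever a joint uses some family of varieties more than once. For example, if $M(p)$ counts the independent triples through $p$ among $N$ lines in $\FF^3$, then $\sum_p M(p)^{1/2}\le N^{3/2}/\sqrt3$. The previous constant was $1$, and an example over finite fields shows that $1/\sqrt3$ is optimal. Second, we replace independence of the tangent spaces by the Brascamp--Lieb subspace condition, over every field and with no loss in the constant. This contains the hypergraph joints theorem of Chao and Yu. Both results come from new inequalities for translation-invariant spaces of polynomials.
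\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a field. A point of $\FF^3$ is a \emph{joint} of a set of lines if three of the lines pass through it in independent directions. Guth and Katz~\cite{GK10} showed that $N$ lines in $\RR^3$ determine $O(N^{3/2})$ joints, and their theorem was later extended to all dimensions and fields~\cite{KSS10,Qui09,CI14}. Yu and Zhao~\cite{YZ23} found the optimal constant $\sqrt2/3$, which is approached by the intersection lines of generic planes. Chao and Yu~\cite{CY23} proved that this configuration is exactly extremal.

Carbery conjectured that the bound $O(N^{3/2})$ survives if each joint $p$ is weighted by $M(p)^{1/2}$, where $M(p)$ is the number of unordered independent triples of lines through $p$. Iliopoulou~\cite{Ili13} proved this over $\RR$, and Zhang~\cite{Zha20} over every field. Tidor, Yu, and Zhao~\cite{TYZ22} obtained it with constant $1$, as one case of their theorem on joints of varieties. We determine the optimal constant.

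\begin{theorem}\label{thm:lines}
Any $N$ lines in $\FF^3$ satisfy
\[
\sum_p M(p)^{1/2}\le \frac{N^{3/2}}{\sqrt3}.
\]
No smaller constant is valid over all fields, or even over the algebraic closure of a single finite field of odd order.
\end{theorem}

We also widen the notion of a joint. In~\cite{TYZ22} the tangent spaces at a joint form a direct sum. Chao and Yu~\cite{CY24} allow flats to overlap, provided that they are coordinate subspaces in some basis. Neither setting includes general planes through a point of $\FF^5$. Call five planes through $p\in\FF^5$ \emph{spread} if any two meet only at $p$, no four lie in a hyperplane, and no plane through $p$ meets all five in lines. Five general planes through $p$ are spread.

\begin{theorem}\label{thm:planes}
Given $N$ planes in $\FF^5$, only $O(N^{5/3})$ points lie on five of them that are spread.
\end{theorem}

Both upper bounds are cases of Theorem~\ref{thm:main}. We recall the earlier results and introduce the necessary definitions before stating it.

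\subsection{Joints of varieties}

Varieties are irreducible, and the degree of a multiset of varieties is the sum of the degrees of its members. For $i=1,\dots,r$, let $\cV_i$ be a finite multiset of varieties of dimension $k_i\ge1$ in $\FF^d$. Let $m_1,\dots,m_r>0$, and put
\[
s=m_1+\dots+m_r,\qquad \Pi=\prod_{i=1}^r(\deg\cV_i)^{m_i}.
\]
We always assume $s>1$.

Suppose that the $m_i$ are integers and $\sum_i m_ik_i=d$. Let $M(p)$ be the number of ways to select $m_i$ members of each $\cV_i$, without order, so that $p$ is a regular point of all of them and $\FF^d$ is the direct sum of their tangent spaces at $p$. A \emph{joint} is a point with $M(p)>0$. The main theorem of~\cite{TYZ22} states that
\begin{equation}\label{eq:TYZ}
\#\{\text{joints}\}\le\left(\frac{d!\,\Pi}{\prod_i k_i!^{m_i}m_i^{m_i}}\right)^{\frac1{s-1}},
\qquad
\sum_pM(p)^{\frac1{s-1}}\le\left(\frac{d!\,\Pi}{\prod_i k_i!^{m_i}m_i!}\right)^{\frac1{s-1}}.
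\end{equation}
Chao and Yu~\cite{CY23} derived both bounds, with the same constants, from one inequality involving an entropic multiplicity. They showed that this inequality is sharp, which is an obstacle to improving \eqref{eq:TYZ} by the same argument. For $s\ge3$ we know of no earlier improvement of these leading constants.

\subsection{Balanced joints}

A finite family of linear subspaces $T_j\le\FF^d$ with weights $c_j\ge0$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\sum_j c_j\dim(T_j\cap W)\le\dim W\qquad\text{for every subspace }W\le\FF^d.
\end{equation}
Up to a rescaling of the weights, this is the subspace condition of the Brascamp--Lieb inequalities~\cite{BCCT10,CDKSY} for the maps $\FF^d\to\FF^d/T_j$.

For example, coordinate subspaces are balanced if each coordinate axis lies in subspaces of total weight at most $1$. Indeed, exactly $\dim W$ positions occur as the first nonzero position of a vector in $W$, and at least $\dim(T_j\cap W)$ of them are axes of $T_j$.

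Now let the $m_i$ be arbitrary positive reals with $s>1$. A \emph{weighting at $p$} gives a weight $c_V\ge0$ to each member $V$ of each $\cV_i$ that has $p$ as a regular point. We require that the weights from $\cV_i$ sum to $m_i$, and that the whole family $(T_pV,c_V)$ is balanced. If a weighting exists, we call $p$ a \emph{balanced joint}. Following the entropic multiplicities of~\cite{CY23,CY24}, we set
\[
\mu(p)=\max_{\text{weightings at }p}\ \prod_{i=1}^r\ \prod_{V\in\cV_i:\,c_V>0}\left(\frac{m_i}{c_V}\right)^{c_V}\ \ge1.
\]

Condition \eqref{eq:balanced} is forced by the usual grid examples. Let $T_1,\dots,T_r$ and $W$ be rational subspaces of $\RR^d$. Let $\cJ$ be the set of integer points of $W$ of norm at most $B$, and let $\cV_i$ consist of the translates of $T_i$ that meet $\cJ$. Then
\[
|\cJ|^{s-1}/\Pi\asymp B^{\sum_i m_i\dim(T_i\cap W)-\dim W},
\]
which is unbounded if $W$ violates \eqref{eq:balanced}. Taking $W=\RR^5$ and five spread planes shows that the exponent in Theorem~\ref{thm:planes} is optimal.

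\subsection{Constants}

Our main result has explicit constants that do not depend on the field.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\cV_i$, $k_i$, $m_i$, $s$ and $\Pi$ be as above.
\begin{enumerate}[(a)]
\item (Balanced joints) For all positive real $m_i$ with $s>1$, the sum over balanced joints satisfies
\[
\sum_p\mu(p)^{\frac1{s-1}}\le\left(\frac{d!\,\Pi}{\prod_i k_i!^{m_i}}\right)^{\frac1{s-1}}.
\]
\item (Joints with multiplicities) If the $m_i$ are integers and $\sum_i m_ik_i=d$, then
\[
\sum_pM(p)^{\frac1{s-1}}\le\left(\frac1{\max_i m_i}\cdot\frac{d!\,\Pi}{\prod_i k_i!^{m_i}m_i!}\right)^{\frac1{s-1}}.
\]
\end{enumerate}
The constant in (a) is optimal whenever $\sum_i m_ik_i=d$.
\end{theorem}

The theorem compares with earlier work as follows.
\begin{enumerate}
\item (Multiplicities) Part (b) improves the second bound in \eqref{eq:TYZ} whenever some $m_i\ge2$. For one family of lines or curves in $\FF^d$, the constant falls from $1$ to $d^{-1/(d-1)}$. For planes or surfaces in $\FF^6$, it falls from $\sqrt{15}$ to $\sqrt5$.
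\item (Joints counted once) Giving weight $1$ to varieties that form a joint shows that $\mu(p)\ge\prod_i m_i^{m_i}$. So (a) contains the first bound in \eqref{eq:TYZ}. We do not lower the constant in that bound.
\item (Hypergraph joints) In~\cite{CY24}, the flats at a joint are coordinate subspaces indexed by the edges of a hypergraph with a fractional edge cover $w$. Give the flat of an edge $e$ the weight $w(e)/(\sum_{e'}w(e')-1)$, and average over tuples of flats. Then (a) gives the hypergraph joints theorems of~\cite{CY24}, with or without multiplicities and with the same constants. It extends them to varieties and to non-coordinate configurations.
\item (Analytic versions) Part (a) is a discrete counterpart of the Kakeya--Brascamp--Lieb inequalities of Zhang~\cite{Zha18} and Zorin-Kranich~\cite{ZK20}. Those concern real varieties and depend on a quantitative measure of transversality. Johnsrude~\cite{Joh26} proved nonlinear Brascamp--Lieb inequalities for fixed polynomial maps over $\ZZ$.
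\end{enumerate}

Here is an application of (a). Slavov~\cite{Sla26} proved it for $n=3$ and showed that the exponent is sharp. For $n\ge4$ he obtained this exponent conditionally on a conjecture, which we neither use nor prove.

\begin{corollary}\label{cor:frames}
Let $n\ge3$ and $\operatorname{char}\FF\ne2$. Let $\mathrm O$ be the orthogonal group of a nondegenerate symmetric bilinear form on $\FF^n$, and let $u_1,\dots,u_n$ be a basis. For finite $E\subset\FF^n$, there are $O_n(|E|^{n/2})$ elements $g\in\mathrm O$ with $gu_1,\dots,gu_n\in E$.
\end{corollary}

Our extremal example for Theorem~\ref{thm:lines} needs positive characteristic, so the following remains open.

\begin{question}
What is the optimal constant in Theorem~\ref{thm:lines} for $\FF=\RR$? It lies between $\sqrt2/3$ and $1/\sqrt3$.
\end{question}

\subsection{Outline}
Section~\ref{sec:ideas} describes the method. Section~\ref{sec:lines} proves Theorem~\ref{thm:lines}, with its lemmas stated in the generality needed later. Section~\ref{sec:BL} proves the algebraic inequality behind part (a). Section~\ref{sec:main} proves the main theorem and its remaining consequences.

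\section{Key ideas}\label{sec:ideas}

\subsection{Key idea I: one space of polynomials at each joint}

The argument of~\cite{TYZ22}, which builds on~\cite{YZ23}, shares out vanishing conditions on each variety according to integer \emph{handicaps} at the joints. We use their handicaps, but apply them to the ambient space. Each joint $p$ receives one space $G_p$ of leading forms of polynomials of degree at most $n$. As in the key inequality of~\cite{CY24}, the share of each joint can be prescribed.

The space $G_p$ is closed under translations, and a variety $V$ through $p$ is charged only for the dimension of the restriction $G_p|_{T_pV}$. The problem thus becomes local: bound the dimension of a translation-invariant space $G$ by the dimensions of its restrictions. In this language, \eqref{eq:TYZ} comes from
\begin{equation}\label{eq:box}
\dim G\le\prod_j\dim G|_{T_j}\qquad\text{when }\FF^d=\bigoplus_jT_j.
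\end{equation}

\subsection{Key idea II: dividing by a linear form}

Each instance of \eqref{eq:box} is sharp. However, the same $G$ has to serve all $M(p)$ decompositions at a joint, and we exploit this. For lines in $\FF^3$, take a plane spanned by two of the directions, keep the members of $G$ that vanish on it, and divide them by its equation. This costs a two-dimensional slice of $G$, while it shrinks the restriction to \emph{every} direction outside the plane. Repeating the step replaces a cubic bound $Y^3$ by $\int_0^Y y^2\,dy=Y^3/3$. The factor $1/\max_i m_i$ arises in the same way.

\subsection{Key idea III: growth ratios in place of fibers}

For part (a) we need \eqref{eq:box} with fractional exponents. The Brascamp--Lieb inequality for a finite set is proved by splitting along a critical subspace and summing over fibers~\cite{BCCT10,CDKSY}. A space of polynomials has no such decomposition into fibers. We prove instead a stronger statement about the growth of a subspace under commuting algebras. An argument of Petridis~\cite{Pet12} supplies a substitute for the size of a fiber, and tensor powers make these sizes nearly constant.

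\section{Joints of lines in $\FF^3$}\label{sec:lines}

For upper bounds we may pass to the algebraic closure of $\FF$. A variety with a regular $\FF$-point stays irreducible, and its degree, regular points and tangent spaces are preserved. The other varieties can be discarded. We check in Section~\ref{sec:restrict} that \eqref{eq:balanced} is preserved too. So $\FF$ is algebraically closed except in the constructions.

Let $R_{\le n}$ be the space of polynomials of degree at most $n$ on $\FF^d$. We use two standard facts about a $k$-dimensional variety $V$. The image of $R_{\le n}$ in its coordinate ring has dimension $\deg V\cdot n^k/k!+O_V(n^{k-1})$. Also, if $p$ is a regular point of $V$ and $g\ne0$ vanishes on $V$, then the lowest nonzero homogeneous part of $g(p+x)$ vanishes on $T_pV$.

\subsection{Invariant spaces}

For a subspace $G\le R_{\le n}$ and a flat $U$, let $G|_U$ be the space of restrictions to $U$. Call $G$ \emph{invariant} if it is closed under all translations $(\tau_ug)(x)=g(x+u)$. In that case $\dim G|_{x+U}$ does not depend on $x$, and it is positive if $G\ne0$. A product of two vector spaces of operators will always mean the span of the products.

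\begin{lemma}\label{lem:algebra}
Let $G\ne0$ be invariant. For $U\le\FF^d$, let $A_U\subseteq\End(G)$ be the span of the $\tau_u$ with $u\in U$. These are commutative unital algebras with $A_{U+U'}=A_UA_{U'}$ and $\dim A_U=\dim G|_U$. In particular,
\[
\dim G|_{U+U'}\le\dim G|_U\cdot\dim G|_{U'}.
\]
\end{lemma}

\begin{proof}
Only the formula for $\dim A_U$ needs proof. Send $a\in A_U$ to the functional $g\mapsto(ag)(0)$ on $G$. This map is injective because $(ag)(x)=(a\tau_xg)(0)$. Its image is the span of the evaluations at points of $U$, which has dimension $\dim G|_U$.
\end{proof}

\subsection{Choosing the handicaps}

\begin{lemma}\label{lem:handicap}
Let $\cJ\subset\FF^d$ be finite, and let $w_p>0$ satisfy $\sum_{p\in\cJ}w_p=1$. For each $n$ there are invariant spaces $G_p\le R_{\le n}$ with $\dim G_p\ge w_p\binom{n+d}d$ such that, for every $k$-dimensional variety $V$,
\[
\sum_{p\in\cJ\text{ regular on }V}\dim G_p|_{T_pV}\le\deg V\,\frac{n^k}{k!}+O_{V,\cJ}(n^{k-1}).
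\]
\end{lemma}

\begin{proof}
Write $v_p(g)$ for the order of vanishing of $g$ at $p$. For $\alpha\in\ZZ^\cJ$ and $t\in\ZZ$, put
\[
E^t(\alpha)=\{g\in R_{\le n}:v_p(g)\ge t+\alpha_p\text{ for all }p\in\cJ\}.
\]
For $j\ge0$, let $G_p^j(\alpha)$ consist of the degree $j$ parts of $g(p+x)$ with $g\in E^{j-\alpha_p}(\alpha)$. Set $G_p(\alpha)=\bigoplus_{j\ge0}G_p^j(\alpha)$. These spaces have four properties.
\begin{enumerate}[(i)]
\item \emph{$G_p(\alpha)$ is invariant.} Define Hasse derivatives by $g(x+u)=\sum_\omega(\mathsf H^\omega g)(x)u^\omega$. The operator $\mathsf H^\omega$ commutes with translations and lowers the degrees of forms by $|\omega|$. So it maps $E^t(\alpha)$ into $E^{t-|\omega|}(\alpha)$, and $G_p^j(\alpha)$ into $G_p^{j-|\omega|}(\alpha)$, where spaces of negative degree are zero. Every translate of a polynomial is a linear combination of its Hasse derivatives.
\item \emph{$\sum_p\dim G_p(\alpha)\ge\binom{n+d}d$.} Indeed, $E^t(\alpha)/E^{t+1}(\alpha)$ embeds in $\bigoplus_pG_p^{t+\alpha_p}(\alpha)$, and the spaces $E^t(\alpha)$ decrease from $R_{\le n}$ to $0$.
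\item \emph{Raising $\alpha_p$ can only shrink $G_{p'}(\alpha)$ for $p'\ne p$.} This is immediate from the definition.
\item \emph{If $\alpha_{p'}>\alpha_p+n$ for some $p'$, then $G_p(\alpha)=0$.} The polynomials defining $G_p(\alpha)$ then vanish to order greater than $n$ at $p'$.
\end{enumerate}

Let $\cA$ be the set of $\alpha\in\ZZ_{\ge0}^\cJ$ such that $\dim G_p(\alpha)<w_p\binom{n+d}d$ whenever $\alpha_p>0$. It contains $0$. For $\alpha\in\cA$, property (ii) gives a point $p$ with $\dim G_p(\alpha)\ge w_p\binom{n+d}d$. Then $\alpha_p=0$, and (iv) shows that all entries of $\alpha$ are at most $n$. So $\cA$ is finite.

Fix $\alpha\in\cA$ with the largest sum of entries, and let $e_p$ be the unit vector at $p$. Then $\alpha+e_p\notin\cA$, and by (iii) the defining condition can fail only at $p$. Hence $G_p:=G_p(\alpha+e_p)$ has dimension at least $w_p\binom{n+d}d$.

It remains to bound the restrictions. Choose $h_p$ of degree at most $2|\cJ|$ with $h_p(p)=1$ that vanishes to order at least $2$ at the other points of $\cJ$. Let $f\in G_p$ be a nonzero form of degree $j$. Multiplying a polynomial that gives rise to $f$ by $h_p$, we obtain $\tilde f\in R_{\le n+2|\cJ|}$ whose lowest part at $p$ is $f$, and which satisfies
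\begin{equation}\label{eq:strict}
v_{p'}(\tilde f)>j-\alpha_p+\alpha_{p'}\qquad\text{for all }p'\ne p.
\end{equation}
For every $p\in\cJ$ regular on $V$ and every $j$, take forms $f\in G_p$ of degree $j$ whose restrictions are a basis of the degree $j$ part of $G_p|_{T_pV}$. We claim that all the resulting $\tilde f$ are linearly independent on $V$. The desired bound then follows from the first standard fact.

Consider a nontrivial linear combination $g$ of them. Among the pairs $(p,j)$ that occur in it, choose one minimizing $j-\alpha_p$. By \eqref{eq:strict}, the terms from other points vanish to order greater than $j$ at $p$, and so do the terms from pairs $(p,j')$ with $j'>j$. The lowest part of $g$ at $p$ is therefore a nontrivial combination of the forms chosen for $(p,j)$. It is nonzero on $T_pV$, so $g$ does not vanish on $V$.
\end{proof}

\subsection{Dividing by a linear form}

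Division can destroy invariance. We restore it with Borel's fixed point theorem~\cite[Theorem 10.4]{Bor91}: a connected solvable linear algebraic group acting on a nonempty projective algebraic set has a fixed point. Ellenberg and Erman~\cite{EE16} used a similar degeneration for the Furstenberg set problem.

\begin{lemma}\label{lem:divide}
Let $G\le R_{\le n}$ be invariant, and let $H\le\FF^d$ be a linear hyperplane. There is an invariant $G'\le R_{\le n}$ with $\dim G'=\dim G-\dim G|_H$ such that, for every $U\le\FF^d$,
\[
\dim G'|_U\le b(U):=
\begin{cases}
\dim G|_U&\text{if }U\subseteq H,\\
\dim G|_U-\dim G|_{U\cap H}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $h$ be a linear form defining $H$, and put $E=\{g:hg\in G\}$. Then $hE$ is the kernel of $G\to G|_H$, so $E$ has the required dimension.

Let $x\notin H$. Since $h$ is nonzero on $x+U$, the space $E|_{x+U}$ has the same dimension as $(hE)|_{x+U}\le G|_{x+U}$. If $U\not\subseteq H$, then $(x+U)\cap H$ is a translate of $U\cap H$, and $(hE)|_{x+U}$ lies in the kernel of the surjection $G|_{x+U}\to G|_{(x+U)\cap H}$. In either case,
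\begin{equation}\label{eq:translates}
\dim E|_{x+U}\le b(U).
\end{equation}
The left side is the rank of a matrix whose entries are polynomials in $x$. So \eqref{eq:translates} holds for $x\in H$ as well.

Now consider all subspaces of $R_{\le n}$ of dimension $\dim E$ that satisfy \eqref{eq:translates} for every $x$ and $U$. They form a nonempty closed subset of a Grassmannian, on which the translation group acts. Let $G'$ be a fixed point.
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lines}]
Consider $u$ lines $T$ through the origin that form $M\ge1$ independent triples. For invariant $G$, put $Y=Y(G)=\sum_T\dim G|_T$. We claim that
\begin{equation}\label{eq:18}
18M\dim G\le(Y+u)^3.
\end{equation}
We use induction on $\dim G$, the case $G=0$ being trivial. For a pair $I$ of the lines, let $y_I=\prod_{T\in I}\dim G|_T$, and let $e_I$ be the number of independent triples containing $I$. Then $\sum_Ie_I=3M$ and $\sum_Iy_I\le Y^2/2$. So some $I$ has $e_I>0$ and $6My_I\le Y^2e_I$.

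Apply Lemma~\ref{lem:divide} to the plane spanned by $I$. We get $Y(G')\le Y-e_I$, and Lemma~\ref{lem:algebra} gives $1\le\dim G-\dim G'\le y_I$. Since $e_I\le u$,
\[
18M\dim G\le(Y-e_I+u)^3+3Y^2e_I\le(Y+u)^3.
\]
This proves \eqref{eq:18}.

Now take $N$ lines with at least one joint, and put $S=\sum_pM(p)^{1/2}$. Apply Lemma~\ref{lem:handicap} to the joints with $w_p=M(p)^{1/2}/S$. Let $Y_p$ be the sum of $\dim G_p|_T$ over the directions $T$ of the lines through $p$. By \eqref{eq:18},
\[
Y_p+N\ge\bigl(3M(p)w_pn^3\bigr)^{1/3}=(3S^2)^{1/3}w_pn.
\]
On the other hand, $\sum_pY_p\le Nn+O(1)$ as $n\to\infty$. Summing over $p$ gives $3S^2\le N^3$.
\end{proof}

The extremal configuration consists of about half of the lines tangent to a quadric. Quadratic residues play a similar role in the Kakeya sets of Mockenhaupt and Tao~\cite{MT04}.

\begin{proof}[Proof of optimality in Theorem~\ref{thm:lines}]
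Let $q$ be an odd prime power, and let $f(x)=x_1x_2+x_3$. Let $\cJ$ be the set of $p\in\FF_q^3$ where $f(p)$ is a nonzero square, so that $|\cJ|=q^2(q-1)/2$. Let $\cL$ be the set of lines in $\FF_q^3$ on which $f$ restricts to the square of a nonzero polynomial over $\FF_q$. Each of them contains at least $q-1$ points of $\cJ$.

For $p\in\cJ$ and a direction $v$, we have
\[
f(p+tv)=f(p)+\lambda t+v_1v_2t^2,\qquad\text{where }\lambda=p_2v_1+p_1v_2+v_3.
\]
This is a square exactly when $\lambda^2=4f(p)v_1v_2$. Since $(v_1,v_2,\lambda)$ is a system of linear coordinates, this equation defines a smooth conic of directions. The conic has $q+1$ points, no three of them collinear. So $p$ lies on exactly $q+1$ lines of $\cL$, and $M(p)=\binom{q+1}3$.

Counting incidences gives $N=|\cL|\le q^2(q+1)/2$. Therefore
\[
\frac{\sum_pM(p)^{1/2}}{N^{3/2}}\ge(1-o(1))\frac{(q^3/2)(q^3/6)^{1/2}}{(q^3/2)^{3/2}}=\frac{1-o(1)}{\sqrt3}.
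\]
The same lines can be used over any field containing $\FF_q$.
\end{proof}

\section{A Brascamp--Lieb inequality for commuting algebras}\label{sec:BL}

In this section vector spaces are finite-dimensional, algebras are unital, and $|X|$ denotes the dimension of $X$. A finite family of subspaces $T_j\le T$ with weights $c_j\ge0$ \emph{covers} $T$ if
\begin{equation}\label{eq:cover}
\sum_jc_j\,|(T_j+W)/W|\ge|T/W|\qquad\text{for all }W\le T.
\end{equation}
A \emph{system over $T$} is a vector space $E$ with commutative subalgebras $A_U\subseteq\End(E)$, one for each $U\le T$, such that $A_{U+U'}=A_UA_{U'}$. All of them lie in $A_T$, so they commute with each other. For an algebra $A\subseteq\End(E)$ and a nonzero subspace $K\le E$, put
\[
D(K,A)=\min_{0\ne S\le K}\frac{|AS|}{|S|}.
\]

\begin{theorem}\label{thm:BL}
Suppose that $(T_j,c_j)$ covers $T\ne0$. For every system over $T$ and every nonzero $K\le E$,
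\[
D(K,A_T)\le\prod_j\left(\frac{|A_{T_j}K|}{|K|}\right)^{c_j}.
\]
\end{theorem}

The statement is modeled on Pl\"unnecke's inequality for different summands, due to Gyarmati, Matolcsi, and Ruzsa~\cite{GMR08}. A related inequality for quantum entropy over the complex numbers was proved by Berta, Sutter, and Walter~\cite{BSW23}.

\subsection{Tensor powers}

Tensor powers of a system are again systems. For $S\le E^{\otimes n}$, we abbreviate $A^{\otimes n}S$ to $AS$.

\begin{lemma}\label{lem:tensor}
Let $A\subseteq\End(E)$ be an algebra and $0\ne K\le E$.
\begin{enumerate}[(i)]
\item $D(K^{\otimes n},A^{\otimes n})\ge D(K,A)^n$.
\item If $|AK/AS|\le\rho|K/S|$ for all $S\le K$, then $|AK^{\otimes n}/AS|\le\rho^n|K^{\otimes n}/S|$ for all $S\le K^{\otimes n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a vector space with basis $f_1,f_2,\dots$. For $S\le E\otimes F$, let $S_i\le E$ consist of the coefficients of $f_i$ in those members of $S$ that involve only $f_1,\dots,f_i$. We call the $S_i$ the \emph{graded pieces} of $S$. Their dimensions sum to $|S|$, and the $i$th graded piece of $(A\otimes1)S$ contains $AS_i$.

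Summing over $i$ shows that each of the inequalities $|AS|\ge D(K,A)|S|$ and $|AK/AS|\le\rho|K/S|$ passes from subspaces of $K$ to subspaces of $K\otimes F$, with the same constant. Now apply $A$ to one tensor factor at a time.
\end{proof}

\subsection{A substitute for fibers}

The next proof is a linear version of the argument of Petridis~\cite{Pet12}.

\begin{lemma}\label{lem:chain}
Let $B,C\subseteq\End(E)$ be algebras that commute with each other, and let $0\ne X\le E$. There are a chain $0=X_0<\dots<X_u=X$ and numbers $1\le\lambda_1\le\dots\le\lambda_u$ such that
\[
|CX_i/CX_{i-1}|=\lambda_i|X_i/X_{i-1}|
\qquad\text{and}\qquad
|BCX_i/BCX_{i-1}|\le\lambda_i|BX_i/BX_{i-1}|.
\]
\end{lemma}

\begin{proof}
Given $X_{i-1}$, choose $X_i$ with $X_{i-1}<X_i\le X$ to minimize the ratio $\lambda_i$ defined by the first equation. Then $\lambda_1\ge1$. The corresponding ratio for $X_{i+1}$ over $X_{i-1}$ is a weighted average of $\lambda_i$ and $\lambda_{i+1}$, so minimality gives $\lambda_i\le\lambda_{i+1}$. Minimality also gives
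\begin{equation}\label{eq:minimal}
|CX_i/CX'|\le\lambda_i|X_i/X'|\qquad\text{whenever }X_{i-1}\le X'\le X_i.
\end{equation}
Fix $i$ and a basis $b_1,b_2,\dots$ of $B$. Put $Y_0=BX_{i-1}$ and $Y_a=Y_{a-1}+b_aX_i$, so that the last of these spaces is $BX_i$. The space $X'=\{x\in X_i:b_ax\in Y_{a-1}\}$ contains $X_{i-1}$, and $|X_i/X'|=|Y_a/Y_{a-1}|$. Since $b_a$ commutes with $C$, it maps $CX_i/CX'$ onto $CY_a/CY_{a-1}$. So \eqref{eq:minimal} gives $|CY_a/CY_{a-1}|\le\lambda_i|Y_a/Y_{a-1}|$. Sum over $a$.
\end{proof}

\begin{lemma}\label{lem:typical}
In the setting of Lemma~\ref{lem:chain}, put $\ell=|BX|$. There is $\Lambda\ge1$ with the following property. For each $\varepsilon>0$ and each $n$, there are subspaces $X^-,X^+\le X^{\otimes n}$ such that, as $n\to\infty$,
\begin{align*}
|BX^-|&=o(\ell^n),&|X^{\otimes n}/X^-|&\le(e^\varepsilon|CX|/\Lambda)^n,\\
|BX^+|&=(1-o(1))\ell^n,&|BCX^+|&\le(e^\varepsilon\Lambda\ell)^n.
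\end{align*}
\end{lemma}

\begin{proof}
Choose an index $i$ with probability $|BX_i/BX_{i-1}|/\ell$, and let $\log\Lambda$ be the mean of $\log\lambda_i$. Put $z^\pm=(e^{\pm\varepsilon}\Lambda)^n$ and
\[
X^\pm=\sum_{\lambda_{i_1}\cdots\lambda_{i_n}\le z^\pm}X_{i_1}\otimes\dots\otimes X_{i_n}.
\]
Both index sets are closed under lowering an entry. For such an index set and any chain $0=Z_0\le\dots\le Z_u$, a basis adapted to the chain shows that
\[
\Bigl|\sum Z_{i_1}\otimes\dots\otimes Z_{i_n}\Bigr|=\sum\prod_{a=1}^n|Z_{i_a}/Z_{i_a-1}|.
\]
With $Z_i=BX_i$, we see that $|BX^\pm|/\ell^n$ is the probability that $\lambda_{i_1}\cdots\lambda_{i_n}\le z^\pm$ for independent random indices. The law of large numbers gives the two estimates on the left. With $Z_i=BCX_i$, Lemma~\ref{lem:chain} gives $|BCX^+|\le z^+\ell^n$. With $Z_i=X_i$, summing over the complementary indices gives
\[
|X^{\otimes n}/X^-|\le\frac1{z^-}\Bigl(\sum_i\lambda_i|X_i/X_{i-1}|\Bigr)^n=\frac{|CX|^n}{z^-}.\qedhere
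\]
\end{proof}

\subsection{Splitting along a critical subspace}

\begin{proof}[Proof of Theorem~\ref{thm:BL}]
We use induction on $|T|$, beginning with the reduction of~\cite{BCCT10,CDKSY}. Write
\[
A=A_T,\qquad C_j=A_{T_j},\qquad \beta_j=|C_jK|,\qquad D=D(K,A).
\]
Condition \eqref{eq:cover} amounts to finitely many linear inequalities, so the covering weights form a polyhedron in the nonnegative orthant. The function $\sum_jc_j\log(\beta_j/|K|)$ has nonnegative coefficients and attains its minimum at a vertex. We may therefore assume that $(c_j)$ is a vertex.

Suppose that \eqref{eq:cover} is strict for all $W\ne0,T$, as is vacuously true when $|T|=1$. Then exactly one weight $c_j$ of the vertex is nonzero. Taking $W=T_j$ in \eqref{eq:cover} gives $T_j=T$, and taking $W=0$ gives $c_j\ge1$. The conclusion follows from $D\le|AK|/|K|$.

Otherwise equality holds for some $W\ne0,T$. The subspaces $(T_j+W)/W$ clearly cover $T/W$. The subspaces $T_j\cap W$ cover $W$, because for $W'\le W$ we have
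\[
|((T_j\cap W)+W')/W'|=|(T_j+W')/W'|-|(T_j+W)/W|.
\]
Write $B=A_W$ and $B_j=A_{T_j\cap W}$, and put $\Gamma=2\log(2|E|^2)$.

\medskip\noindent\emph{Step 1: passing to a quotient.}
For $t>0$, let $\Phi(t)$ be the minimum of
\begin{equation}\label{eq:cost}
D\,|K/K'|+t\,|(BK'+E')/E'|+|E'|
\end{equation}
over all subspaces $K'\le K$ and all $A$-submodules $E'\le E$. This is a continuous piecewise linear function of $t$.

At $t_0=1/(2|E|)$, the pair $(K,0)$ gives $\Phi(t_0)\le1/2\le D|K|/2$. At $t_1=D|K|\le|E|$, we have $\Phi(t_1)\ge D|K|$. Indeed, either the middle term of \eqref{eq:cost} is at least $t_1$, or $AK'\le E'$ and so $|E'|\ge D|K'|$. Since $\log(t_1/t_0)\le\Gamma/2$, there is a point of differentiability $t$ with $t\Phi'(t)\ge D|K|/\Gamma$.

Fix this $t$ and a minimizing pair $(K',E')$. Let $\bar K$ be the image of $K'$ in $E/E'$, and put $L=B\bar K$, $\ell=|L|$ and $\rho=D/t$. Then $\ell=\Phi'(t)$, so
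\begin{equation}\label{eq:mass}
t\ell\ge D|K|/\Gamma.
\end{equation}
For $S\le L$, replacing $E'$ by the preimage of $AS$ raises the last term of \eqref{eq:cost} by $|AS|$ and lowers the middle term by at least $t|S|$. For $S\le\bar K$, replacing $K'$ by the preimage of $S$ in $K'$ raises the first term by $D|\bar K/S|$ and lowers the middle term by $t|L/BS|$. Minimality therefore gives
\begin{equation}\label{eq:regular}
D(L,A)\ge t,\qquad\text{and}\qquad|L/BS|\le\rho|\bar K/S|\quad\text{for all }S\le\bar K.
\end{equation}

We now work in $E/E'$. For each $j$, apply Lemma~\ref{lem:typical} to $B$, $C_j$ and $X=B_j\bar K$. Here $BX=L$ and $|C_jX|=|C_j\bar K|\le\beta_j$. Call the resulting objects $\Lambda_j$ and $X_j^\pm$. Fix $\varepsilon>0$ and let $n$ be large.

\medskip\noindent\emph{Step 2: the quotient $T/W$.}
The space $Y=\bigcap_jBX_j^+\le L^{\otimes n}$ has dimension at least $\ell^n/2$, and $|BC_jY|\le(e^\varepsilon\Lambda_j\ell)^n$. The algebras $A_U^{\otimes n}$ with $U\supseteq W$ form a system over $T/W$, in which $(T_j+W)/W$ corresponds to $(BC_j)^{\otimes n}$. By \eqref{eq:regular}, Lemma~\ref{lem:tensor}(i) and the induction hypothesis,
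\[
t^n\le D(Y,A^{\otimes n})\le\prod_j\bigl(2(e^\varepsilon\Lambda_j)^n\bigr)^{c_j}.
\]
Take $n$th roots, let $n\to\infty$, and then let $\varepsilon\to0$. This yields
\begin{equation}\label{eq:upper}
t\le\prod_j\Lambda_j^{c_j}.
\end{equation}

\medskip\noindent\emph{Step 3: the subspace $W$.}
The space $Z=\sum_jBX_j^-$ has dimension at most $\ell^n/2$. Put $\sigma=\ell^n/(4|K|^n)$, and choose $S_0\le\bar K^{\otimes n}$ to minimize $|Z+BS_0|-\sigma|S_0|$. Comparison with the zero subspace gives $|Z+BS_0|\le3\ell^n/4$. So the $B^{\otimes n}$-module
\[
\hat L=L^{\otimes n}/(Z+BS_0)
\]
has dimension at least $\ell^n/4$. It carries a system over $W$. The image $\hat K$ of $\bar K^{\otimes n}$ in $\hat L$ has three properties.
\begin{itemize}
\item $|\hat K|\ge\ell^n/(4\rho^n)$. Let $S$ be the kernel of $\bar K^{\otimes n}\to\hat L$. By \eqref{eq:regular} and Lemma~\ref{lem:tensor}(ii), we have $|\hat L|\le|L^{\otimes n}/BS|\le\rho^n|\hat K|$.
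\item $D(\hat K,B^{\otimes n})\ge\sigma$. If $\hat S\le\hat K$ has preimage $S\le\bar K^{\otimes n}$, then $S\supseteq S_0$ and
\[
|B\hat S|=|Z+BS|-|Z+BS_0|\ge\sigma|S/S_0|\ge\sigma|\hat S|.
\]
\item $|B_j\hat K|\le(e^\varepsilon\beta_j/\Lambda_j)^n$. Indeed, $B_j\hat K$ is a quotient of $(B_j\bar K)^{\otimes n}/X_j^-$, since $X_j^-\le Z$.
\end{itemize}
The induction hypothesis over $W$ now gives
\[
\frac{\ell^n}{4|K|^n}\le\prod_j\left(4\Bigl(\frac{e^\varepsilon\rho\beta_j}{\Lambda_j\ell}\Bigr)^n\right)^{c_j}.
\]
Passing to the limit as before, we obtain
\begin{equation}\label{eq:lower}
\frac\ell{|K|}\le\prod_j\left(\frac{\rho\beta_j}{\Lambda_j\ell}\right)^{c_j}.
\end{equation}

\medskip\noindent\emph{Step 4: removing the logarithm.}
Multiply \eqref{eq:upper} by \eqref{eq:lower}. By \eqref{eq:mass}, we have $t\ell/|K|\ge D/\Gamma$ and $\rho/\ell\le\Gamma/|K|$. Hence
\[
D\le\Gamma^{1+\sum_jc_j}\prod_j(\beta_j/|K|)^{c_j}.
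\]
For these weights, this bound holds for every system over $T$ and every $K$. Apply it to $K^{\otimes n}\le E^{\otimes n}$, where $\Gamma$ becomes $O(n)$. By Lemma~\ref{lem:tensor}(i), taking $n$th roots and letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Restrictions of invariant spaces}\label{sec:restrict}

We first check that \eqref{eq:balanced} survives passage from an arbitrary field $\FF$ to its algebraic closure. Any given subspace $W$ is defined over a finite extension $\FF'$. View it as an $\FF$-subspace of $\FF^d\otimes\FF'$, with graded pieces $W_i\le\FF^d$ as in Lemma~\ref{lem:tensor}. The graded pieces of $(T_j\otimes\FF')\cap W$ lie in $T_j\cap W_i$. Summing \eqref{eq:balanced} over the $W_i$ and dividing by $[\FF':\FF]$ gives \eqref{eq:balanced} for $W$.

\begin{corollary}\label{cor:BL}
Let $(T_j,c_j)$ be balanced in $\FF^d$, and put $\delta=d-\sum_jc_j\dim T_j\ge0$. Every nonzero invariant $G\le R_{\le n}$ satisfies
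\[
\dim G\le(n+1)^\delta\prod_j(\dim G|_{T_j})^{c_j}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:balanced}, we have $\sum_jc_j|(T_j+W)/W|\ge d-\delta-|W|$ for every $W$. Add to the family $u\ge d$ lines through the origin, any $d$ of them independent, each with weight $\delta/(u-d+1)$. A proper subspace contains at most $d-1$ of these lines, so the enlarged family covers $T=\FF^d$.

Let the algebras of Lemma~\ref{lem:algebra} act on $E=A_T$ by multiplication, and let $K$ be spanned by the identity. Then $|A_UK|=\dim G|_U$ and $D(K,A_T)=\dim G$. The restriction of $G$ to a line has dimension at most $n+1$. So Theorem~\ref{thm:BL} gives the claim with $\delta u/(u-d+1)$ in place of $\delta$. Let $u\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{From local bounds to global bounds}

Put $\delta=d-\sum_im_ik_i$. For a point $p$ and an invariant $G\le R_{\le n}$, let
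\[
Y_{p,i}(G)=\sum_{V\in\cV_i:\ p\text{ regular on }V}\dim G|_{T_pV}.
\]
Note that $Y_{p,i}(G)=O(n^{k_i})$. Here and below, error terms may depend on the configuration but not on $G$.

\begin{lemma}\label{lem:global}
Let $\cJ$ be a finite set of points, and let $\kappa(p)>0$ for $p\in\cJ$. Suppose that every $p\in\cJ$ and every nonzero invariant $G\le R_{\le n}$ satisfy
\[
\kappa(p)\dim G\le n^\delta\prod_iY_{p,i}(G)^{m_i}+o(n^d).
\]
Then $\bigl(\sum_{p\in\cJ}\kappa(p)^{1/(s-1)}\bigr)^{s-1}\le d!\,\Pi/\prod_ik_i!^{m_i}$.
\end{lemma}

\begin{proof}
Assume that $\cJ$ is nonempty. Let $S=\sum_p\kappa(p)^{1/(s-1)}$, and apply Lemma~\ref{lem:handicap} with $w_p=\kappa(p)^{1/(s-1)}/S$. Pass to a subsequence of $n$ along which each $Y_{p,i}(G_p)/n^{k_i}$ has a limit $y_{p,i}$. Then
\[
\sum_py_{p,i}\le\frac{\deg\cV_i}{k_i!}
\qquad\text{and}\qquad
\prod_iy_{p,i}^{m_i}\ge\frac{\kappa(p)w_p}{d!}=\frac{S^{s-1}w_p^s}{d!}.
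\]
Take $s$th roots in the second inequality and sum over $p$. By H\"older's inequality,
\[
\left(\frac{S^{s-1}}{d!}\right)^{1/s}\le\sum_p\prod_iy_{p,i}^{m_i/s}\le\prod_i\left(\frac{\deg\cV_i}{k_i!}\right)^{m_i/s}.\qedhere
\]
\end{proof}

In both parts of Theorem~\ref{thm:main} it suffices to bound the sum over an arbitrary finite set of the points in question. So only the local bounds remain.

\subsection{Joints with multiplicities}

The following lemma generalizes \eqref{eq:18}.

\begin{lemma}\label{lem:local}
Let $m_1,\dots,m_r$ be positive integers with $\sum_im_ik_i=d$. Let $\cT_i$ be a finite multiset of $k_i$-dimensional subspaces of $\FF^d$. Suppose that $M\ge1$ selections of $m_i$ members from each $\cT_i$ give a direct sum decomposition of $\FF^d$. For invariant $G\le R_{\le n}$, put
\[
Y_i=\sum_{T\in\cT_i}\dim G|_T,\qquad
P=\prod_{i\ge2}\frac{Y_i^{m_i}}{m_i!},\qquad
\Delta_0=|\cT_1|\binom{n+k_1-1}{k_1-1}.
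\]
Then
\[
M\dim G\le\frac{(Y_1+\Delta_0)^{m_1}}{m_1\cdot m_1!}\,P.
\]
\end{lemma}

\begin{proof}
We use induction on $\dim G$ with $n$ fixed, the case $G=0$ being trivial. Let $I$ range over the selections of $m_1-1$ members of $\cT_1$ and $m_i$ members of each other $\cT_i$. Let $e_I$ be the number of members of $\cT_1$ that complete $I$ to a decomposition, and put $y_I=\prod_{T\in I}\dim G|_T$. Then
\[
\sum_Ie_I=m_1M\qquad\text{and}\qquad\sum_Iy_I\le\frac{Y_1^{m_1-1}}{(m_1-1)!}\,P.
\]
So we can fix $I$ with $e_I>0$ and $My_I\le e_IY_1^{m_1-1}P/m_1!$.

The span $U$ of the members of $I$ has codimension $k_1$. Choose a hyperplane $H\supseteq U$. If $T$ completes $I$, then $T\not\subseteq H$ and $H=U\oplus(T\cap H)$. Lemma~\ref{lem:algebra} then gives $\dim G|_H\le y_I\dim G|_{T\cap H}$. Let $\Delta$ be the sum of $\dim G|_{T\cap H}$ over these $T$, and note that $\Delta\le\Delta_0$. Summing gives $e_I\dim G|_H\le y_I\Delta$, and hence
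\[
M\dim G|_H\le\frac{Y_1^{m_1-1}\Delta}{m_1!}\,P.
\]
Let $G'$ be given by Lemma~\ref{lem:divide}. Passing from $G$ to $G'$ lowers the dimension by $\dim G|_H\ge1$, lowers $Y_1$ by at least $\Delta$, and does not raise $P$. By induction,
\[
M\dim G\le\frac{(Y_1-\Delta+\Delta_0)^{m_1}+m_1Y_1^{m_1-1}\Delta}{m_1\cdot m_1!}\,P.
\]
Since $Y_1\le Y_1-\Delta+\Delta_0$, the numerator is at most $(Y_1+\Delta_0)^{m_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Relabel so that $m_1=\max_im_i$, and apply Lemma~\ref{lem:local} to the tangent spaces at a joint $p$. Here $\delta=0$ and $\Delta_0=O(n^{k_1-1})$. So the hypothesis of Lemma~\ref{lem:global} holds with $\kappa(p)=m_1M(p)\prod_im_i!$, and its conclusion is (b).
\end{proof}

\subsection{Balanced joints}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $(c_V)$ be a weighting at $p$ that attains $\mu(p)$. For nonzero invariant $G\le R_{\le n}$, the weighted AM--GM inequality gives
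\[
\prod_{V\in\cV_i:\,c_V>0}\left(\frac{m_i}{c_V}\dim G|_{T_pV}\right)^{c_V}\le Y_{p,i}(G)^{m_i}.
\]
Multiply over $i$ and apply Corollary~\ref{cor:BL}. We obtain
\[
\mu(p)\dim G\le(n+1)^\delta\prod_iY_{p,i}(G)^{m_i}.
\]
So Lemma~\ref{lem:global} applies with $\kappa=\mu$, which proves the inequality.

For optimality, suppose that $\sum_im_ik_i=d$. As in~\cite{CY23,CY24}, take $h$ generic hyperplanes, and let $\cV_i$ consist of the $\binom h{d-k_i}$ flats of dimension $k_i$ that they cut out. At each of the $\binom hd$ vertices, the members of $\cV_i$ are the $\binom d{k_i}$ coordinate subspaces of dimension $k_i$ in a suitable basis. Divide the weight $m_i$ equally among them. Each axis then has total weight $\sum_im_ik_i/d=1$, so $\mu(p)\ge\prod_i\binom d{k_i}^{m_i}$. With this value, the $(s-1)$th powers of both sides of (a) are
\[
(1+o(1))\,\frac{d!\,h^{d(s-1)}}{\prod_i\bigl(k_i!\,(d-k_i)!\bigr)^{m_i}}\qquad\text{as }h\to\infty.\qedhere
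\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Let $T_1,\dots,T_5$ be the direction spaces of five spread planes. For $\dim W=1,2,3,4,5$, the definition bounds $\sum_j\dim(T_j\cap W)$ by $1,4,6,8,10$ respectively. So the weights $c_j=1/2$ are balanced. Apply Theorem~\ref{thm:main}(a) with $r=1$ and $m_1=5/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frames}]
We may assume that $\FF$ is algebraically closed. The group $\mathrm O\subset\FF^{n^2}$ is smooth of dimension $\binom n2$. Its tangent space at $g$ consists of the matrices $g\xi$ for which $\langle\xi x,y\rangle$ is an alternating form. The numbers $\langle\xi u_a,u_b\rangle$ with $a<b$ are coordinates on this space.

The differential of $g\mapsto gu_i$ has kernel $\{g\xi:\xi u_i=0\}$. This is the coordinate subspace given by the $\binom{n-1}2$ pairs that avoid $i$. The map takes values in a quadric hypersurface, so every component of a fiber has dimension at least $\binom n2-(n-1)=\binom{n-1}2$. The fibers are therefore smooth, with these kernels as tangent spaces.

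Let $\cV_i$ be the set of components of the fibers of $g\mapsto gu_i$ over $E$. By B\'ezout's theorem, $\deg\cV_i=O_n(|E|)$. Each pair avoids $n-2$ indices, so every element $g$ being counted is a balanced joint for $m_1=\dots=m_n=1/(n-2)$. Since $m_i/(s-1)=1/2$, Theorem~\ref{thm:main}(a) gives the result.
\end{proof}

\end{document}
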